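\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{block}[equation]{}
\numberwithin{equation}{section}

\newcommand{\kk}{\tilde{k}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
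\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Euler characteristics of arithmetic quotient singularities]{Euler characteristics of wild arithmetic quotient singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the multiplicity-weighted Euler characteristic of a resolution of an arithmetic quotient singularity from the fixed point indices of the Galois action on the special fiber. This extends a formula of Waeterschoot \cite{W2} from curves and groups of order $p$ to all dimensions, all Galois groups and proper fixed loci of any dimension. It is a special case of a local Riemann--Hurwitz formula for Galois covers of snc schemes. We also show that no such formula exists at the individual points of a non-isolated singularity. The proof uses intersection theory on a non-separated scheme glued from the cover and the resolution.
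\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{block}[Aim]
Answering a question of Lorenzini \cite[\S6.2]{Lo}, Waeterschoot proved that the resolution graph of a $p$-cyclic arithmetic surface quotient singularity $Q$ satisfies
\begin{equation}\label{eq:old}
\chi(\Gamma_Q)=1-(p-1)j_Q,
\end{equation}
where $j_Q$ is the ramification jump of the action on the special fiber \cite[Theorem 1.13]{W2}. We remove the restrictions on the dimension, the group and the fixed locus (Theorem \ref{thm:quotient}), and then replace good reduction by an arbitrary snc model (Theorem \ref{thm:rh}). Theorem \ref{thm:sharp} shows that the result cannot be localised further.
\end{block}

\begin{block}[Notation]\label{notation} The following conventions hold throughout.
\begin{enumerate}[label=(\roman*)]
\item The field $k$ is henselian and discretely valued, with ring of integers $k^\circ$, uniformiser $t$ and algebraically closed residue field $\kk$ of characteristic $p>0$. For a $\kk$-variety $Y$ we write $H^*_c(Y)$ for cohomology with compact supports and coefficients in $\Ql$, $\ell\ne p$. Traces are alternating traces. We write $\Tr(\sigma,Y)$ for the trace of an automorphism $\sigma$ on $H_c^*(Y)$, and $\chi(Y)=\Tr(1,Y)$.
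\item An \emph{snc scheme} is a regular, separated, flat $k^\circ$-scheme $\XX$ of finite type, with smooth generic fiber of pure dimension $n\ge1$, whose special fiber $\XX_s=\sum m_iE_i$ is supported on a strict normal crossings divisor. Put $E_i^\circ=E_i\setminus\bigcup_{j\ne i}E_j$. For a closed subset $B\subset\XX_s$ we define
$$\chi(\XX,B)=\sum_i m_i\,\chi(E_i^\circ\cap B).$$
\item Let $\sigma$ be an automorphism of a smooth separated $\kk$-scheme $Y$, with graph $\Delta_{Y,\sigma}$. Let $F\subset Y$ be a proper closed subset such that $F\cap Y^\sigma$ is open in the fixed scheme $Y^\sigma$. The \emph{fixed point index} $i_F(\sigma)$ is the degree of the part of $\Delta_Y\cdot\Delta_{Y,\sigma}\in A_0(Y^\sigma)$ lying on $F$. At an isolated fixed point $P$ it is the length $i_P(\sigma)$ of $\OO_{Y^\sigma,P}$.
\item If a finite group $G$ acts on $Y$, preserves $F$ and acts freely on $Y\setminus F$, we put
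$$\sw(Y,F)=\sum_{\sigma\in G\setminus\{1\}}\bigl(i_F(\sigma)-\Tr(\sigma,F)\bigr).$$
\end{enumerate}
\end{block}

\begin{block}[Arithmetic quotient singularities]\label{setting quotient}
Let $k'/k$ be a finite Galois extension with group $G$. Let $\YY$ be a smooth quasi-projective $k'^\circ$-scheme of relative dimension $n\geq 1$ with a compatible action of $G$. Write $Y=\YY\otimes_{k'^\circ}\kk$ and $\ZZ=\YY/G$. The \emph{branch locus} is the image in $\ZZ_s$ of the union of the $Y^\sigma$, $\sigma\neq1$. If $G$ acts generically freely on $Y$, it is the singular locus of $\ZZ$, by purity.

Let $W$ be a connected component of the branch locus which is proper over $\kk$, and let $F\subset Y$ be its preimage. A \emph{resolution along $W$} is a proper morphism $f$ from an snc scheme $\XX$ to an open neighbourhood of $W$ in $\ZZ$ which is an isomorphism outside $W$. We put
$$\chi(\Gamma_W)=\chi(\XX,f^{-1}(W)).$$
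If $n=1$ and $W=\{Q\}$, this is the sum of $m_i(2-2g(E_i)-\mathrm{val}(E_i))$ over the exceptional curves, which is the number $\chi(\Gamma_Q)$ in \eqref{eq:old}.
\end{block}

\begin{theorem}\label{thm:quotient}
In the setting of \ref{setting quotient}, every resolution along $W$ satisfies
$$\chi(\Gamma_W)=|G|\,\chi(W)-\sum_{\sigma\in G\setminus\{1\}}i_F(\sigma).$$
\end{theorem}

The right-hand side depends only on the action of $G$ on $Y$ near $F$. It does not depend on the lift $\YY$ or on the ramification filtration of $k'/k$.

\begin{corollary}[Isolated singularities]\label{cor:isolated}
Suppose that $W$ is a point $Q$, and let $P\in Y$ be a point above $Q$ with stabiliser $G_P$. Then
$$\chi(\Gamma_Q)=[G:G_P]\Bigl(1-\sum_{\sigma\in G_P\setminus\{1\}}\bigl(i_P(\sigma)-1\bigr)\Bigr).$$
If $p$ divides $|G_P|$, then $\chi(\Gamma_Q)\le0$, and every resolution has a component $E_i$ with $p\mid m_i$ and $\chi(E_i^\circ\cap f^{-1}(Q))<0$.
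\end{corollary}

\begin{remark}
For $n=1$ the sum in Corollary \ref{cor:isolated} is the log-different of $Y\to Y/G$ at $P$, by Hilbert's formula. For $|G|=p$ this gives \eqref{eq:old}. The last assertion of the corollary is an analogue, in any dimension, of the theorem of Ito and Schr\"oer that the resolution graph of a wild quotient surface singularity has a node \cite[Corollary 2.2]{IS}.
\end{remark}

\begin{example}
(i) Let $p=[k':k]=2$. Let $\YY$ be the base change of an abelian $k^\circ$-scheme of relative dimension $n$, with the Galois action twisted by $-1$. If $Y$ has $2$-rank $r$, the fixed scheme $Y[2]$ consists of $2^r$ points of length $2^{2n-r}$. So $\chi(\Gamma_Q)=2-2^{2n-r}$ at each singular point. For a supersingular elliptic curve this is the value $-2$ found in \cite[\S6]{W2}.

(ii) Let $n=2$ and $|G|=p$, and suppose that near $F$ the fixed scheme is a divisor $\Phi$. Then $i_F(\sigma)=-\Phi\cdot(\Phi+K_Y)$ by \cite[Proposition 6.1]{Fu}, so
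$$\chi(\Gamma_W)=p\,\chi(W)+(p-1)\,\Phi\cdot(\Phi+K_Y).$$
\end{example}

\begin{block}[Beyond good reduction]\label{setting rh}
Let $\ZZ$ be a separated $k^\circ$-scheme of finite type, let $W\subset\ZZ_s$ be a closed subset proper over $\kk$, and put $\UU=\ZZ\setminus W$. Let $\XX$ and $\YY$ be snc schemes of relative dimension $n$, and let a finite group $G$ act $k^\circ$-linearly on $\YY$. Suppose we are given
\begin{enumerate}[label=(\roman*)]
\item a proper morphism $f:\XX\to\ZZ$ which is an isomorphism over $\UU$;
\item a proper $G$-invariant morphism $q:\YY\to\ZZ$ which is a $G$-torsor $\VV\to\UU$ over $\UU$.
\end{enumerate}
Put $B=f^{-1}(W)$ and $F=q^{-1}(W)$. We assume that distinct components of $\YY_s$ in the same $G$-orbit are disjoint. This is automatic outside $F$, and can be arranged by blowing up the strata contained in $F$ in order of increasing dimension.

Write $\YY_s=\sum m_iY_i$, where each $Y_i$ is the union of one orbit of components. For a non-empty set $I$ of indices, put $Y_I=\bigcap_{i\in I}Y_i$ and $m_I=\sum_{i\in I}m_i$.
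\end{block}

\begin{theorem}[Local Riemann--Hurwitz formula]\label{thm:rh}
In the setting of \ref{setting rh},
$$|G|\,\chi(\XX,B)=\chi(\YY,F)-\sum_{I\ne\emptyset}(-1)^{|I|-1}m_I\,\sw(Y_I,Y_I\cap F).$$
\end{theorem}

\begin{remark}
For base change one regards an snc scheme over $k'^\circ$ as an snc scheme over $k^\circ$, which multiplies its multiplicities by $[k':k]$. In particular the theorem covers strictly semistable reduction. The case $G=1$ shows that $\chi(\XX,B)$ is independent of the resolution, with no appeal to weak factorisation.
\end{remark}

\begin{block}[Points of a non-isolated singularity]
The number $\chi(\XX,f^{-1}(Q))$ makes sense for every closed point $Q\in W$. One would therefore like a version of Theorem \ref{thm:quotient} for single points instead of connected components. There is none.
\end{block}

\begin{theorem}\label{thm:sharp}
Let $k'/k$ be any Galois extension of degree $p$. There are two compatible actions of $G$ on $\YY=(\PP^1\times\PP^1)_{k'^\circ}$, inducing the same faithful action on $Y$, and a fixed point $P\in Y$ with the following property. Near the image $Q$ of $P$, each quotient has an snc resolution $f:\XX\to\ZZ$ which is an isomorphism outside the branch locus, and $\chi(\XX,f^{-1}(Q))$ equals $2-p$ for the first action and $p$ for the second.
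\end{theorem}

\begin{block}[Method]
When everything is proper, the sum of the formulae over all $W$ follows from the Lefschetz formula and a familiar computation with logarithmic Chern classes. The difficulty, as in Lorenzini's question, is to separate the individual contributions. In \cite{W2} this is done with the different function on a simultaneous skeleton. In higher dimension such a skeleton is not known to exist.

Instead we glue $\YY$ to the pullback of $\XX$ along $\VV$. The resulting scheme is not separated, but its zero-cycles have a well-defined degree if the two sides are counted with opposite signs. On it, Chern numbers can be computed as on a proper scheme.
\end{block}

\begin{block}[Related work]
Resolutions of weakly wild arithmetic surface singularities were determined by Lorenzini \cite{Lo} and Obus--Wewers \cite{OW}, and their Milnor numbers by Eriksson--Halle--Nicaise \cite{EHN}. The Riemann--Hurwitz formula of \cite{W1} holds in any dimension, but it concerns tropical canonical divisors of covers which are toroidal on both sides. In residue characteristic $0$, the number $\chi(\XX,B)$ is the Euler characteristic of the nearby cycles, by A'Campo \cite{AC}. The variant in which each $m_i$ is replaced by its prime-to-$p$ part was treated by Nicaise \cite{N}.

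The indices $i_P(\sigma)$ are those defining Serre's Artin character \cite{Se}, and $\sw$ is modelled on the Swan class of Kato--Saito \cite{KS2}. For logarithmic Chern classes on degenerations see \cite{KS1}. Two ideas come from index theory: the doubling imitates the relative index theorem \cite{GL}, and the comparison of traces in Section \ref{sec:double} imitates the use of a parametrix \cite{AB}.
\end{block}

\begin{remark}[Outlook]
We do not construct resolutions. In the generically free case of \ref{setting quotient} they exist when $k^\circ$ is excellent and $n\le2$ \cite{Li,CP,CJS}. For larger $n$ the theorems apply to every resolution that exists. We also do not treat individual singular points when $G$ fails to act generically freely on $Y$. There the answer is not determined by the action on $Y$, see Remark \ref{rmk:nonfaithful}.
\end{remark}

\begin{block}[Overview]
Section \ref{sec:prelim} recalls the intersection theory that we need. Section \ref{sec:double} introduces doubles and proves a Gauss--Bonnet formula for them over $\kk$. Theorem \ref{thm:rh} is proved in Section \ref{sec:covers}, and the remaining statements in Section \ref{sec:quotient}.
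\end{block}

\section{Preliminaries on cycles and correspondences}\label{sec:prelim}

\begin{block}[Chow groups]\label{chow}
We use the Chow groups $A_*$ of $k^\circ$-schemes of finite type, as developed in the chapter \emph{Chow Homology and Chern Classes} of \cite{St}. No separatedness is assumed there. Dimensions are normalised so that closed points of the special fiber have dimension $0$ and closed points of the generic fiber have dimension $1$. Besides the usual formalism \cite{Fu}, we need the following two facts.
\begin{enumerate}[label=(\roman*)]
\item (\cite{St}, section \emph{Chern classes and the derived category}.) Perfect complexes have Chern classes. They are central bivariant classes and are compatible with derived pullback. The total Chern class $c$ is multiplicative in distinguished triangles.
\item (\cite{St}, section \emph{Higher codimension gysin homomorphisms}.) Let $R\subset M$ be a closed subscheme. A \emph{virtual normal bundle} is a vector bundle $\mathscr N$ on $R$, say of rank $d$, with a surjection from $\mathscr N^\vee$ onto the conormal sheaf. It defines a Gysin class $\rho\in A^d(R\to M)$, by specialisation to the normal cone and intersection with the zero section of $\mathscr N$. This class is compatible with base change and commutes with all bivariant classes. It acts as $c_d(\mathscr N)$ on cycles supported on $R$. For a regular embedding with its normal bundle, it is the refined Gysin map.
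\end{enumerate}
\end{block}

\begin{block}[Correspondences]\label{corr}
Let $X_1,X_2,X_3$ be smooth separated $\kk$-schemes of pure dimension $d$. Let $R\subset X_1\times X_2$ be a closed subset which is proper over both factors. A class $\gamma\in A_d(R)$ induces a graded map $\gamma_*:H^*_c(X_1)\to H_c^*(X_2)$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma'$ is such a class on $X_2\times X_3$, then $\gamma'_*\gamma_*$ is induced by the pushforward of $\Delta_{X_2}^!(\gamma\times\gamma')$ to its image in $X_1\times X_3$.
\item If $X_1=X_2$ and $R$ is proper over $\kk$, then $\Tr(\gamma_*)=\deg\Delta_{X_1}^!\gamma$.
\end{enumerate}
These are standard consequences of Poincar\'e duality, the K\"unneth formula and the functoriality of cycle classes with supports \cite{De,La}. In (ii) the class of $\gamma$ lies in $H_c^*(X_1)\otimes H^*_c(X_1)$, so $X_1$ need not be proper.

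For proper $X_1$, statement (ii) contains the Lefschetz formula $i_{X_1}(\sigma)=\Tr(\sigma,X_1)$ and the Gauss--Bonnet formula $\deg c_d(T_{X_1})=\chi(X_1)$.
\end{block}

\section{Doubles and a relative Gauss--Bonnet formula}\label{sec:double}

\begin{block}[Doubles]\label{double}
Let $h:T\to Y$ be a proper morphism of $k^\circ$-schemes of finite type. Let $F\subset Y_s$ be a closed subset, proper over $\kk$, such that $h$ is an isomorphism over $V=Y\setminus F$. Put $C=h^{-1}(F)$. The \emph{double} $D=T\cup_VY$ is the scheme obtained by gluing $T$ and $Y$ along $V$. It maps to $Y$, and it contains $C$ and $F$ as disjoint closed subsets with complement $V$.

For a cycle $z$ on $D$, the cycle
$$\partial z=h_*(z|_T)-z|_Y$$
is supported on $F$. For a zero-cycle $z$ we put $\int z=\deg\partial z$. Thus points of $C$ count $+1$, points of $F$ count $-1$, and points of $V$ count $0$.
\end{block}

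\begin{lemma}\label{lem:double}
The operator $\partial$ induces homomorphisms $A_r(D)\to A_r(F)$. They commute with the Chern classes of vector bundles on $Y$. In particular, $\int$ is well defined on $A_0(D)$.
\end{lemma}

\begin{proof}
Let $Z\subset D$ be an integral closed subscheme. Suppose first that $Z$ meets $V$. Then $Z\cap T\to Z\cap Y$ is proper and birational. Hence $\partial[Z]=0$, and $\partial\,\mathrm{div}(s)=0$ as a cycle for every non-zero rational section $s$ on $Z$ of a line bundle pulled back from $Y$. Otherwise $Z$ lies in $C$ or in $F$, where $\partial$ is $h_*$ or $-\mathrm{id}$ respectively. This shows that $\partial$ respects rational equivalence and commutes with first Chern classes of line bundles on $Y$.

If $Y'\to Y$ is a projective bundle, then $D\times_YY'$ is again a double, and $\partial$ commutes with flat pullback and proper pushforward along $Y'\to Y$. So $\partial$ commutes with Segre classes, and hence with Chern classes.
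\end{proof}

\begin{block}[Setting]\label{setting gb}
Let $Z$ be a separated $\kk$-scheme of finite type, $W\subset Z$ a proper closed subset and $U=Z\setminus W$. Let $E$ and $Y$ be smooth separated $\kk$-schemes of pure dimension $d$, with a finite group $G$ acting on $Y$. Let $E\to Z$ be proper and an isomorphism over $U$. Let $Y\to Z$ be proper, $G$-invariant and a $G$-torsor $V\to U$ over $U$. Assume that $U$ is dense in $E$ and that $V$ is dense in $Y$. Write $B=E\setminus U$ and $F=Y\setminus V$.

Let $T$ be the reduced closure of $V$ in $E\times_ZY$. It is a closed $G$-stable subscheme of $E\times Y$, with proper projections $g:T\to E$ and $h:T\to Y$. Put
$$C=g^{-1}(B)=h^{-1}(F),\qquad D=T\cup_VY.$$
As $V\to U$ is \'etale, the tangent bundles $g^*T_E$ and $T_Y$ glue to a vector bundle $\HH$ on $D$.
\end{block}

\begin{proposition}[Relative Gauss--Bonnet formula]\label{prop:gb}
In the setting of \ref{setting gb},
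$$\int c_d(\HH)\cap[D]=|G|\,\chi(B)-\chi(F)+\sw(Y,F).$$
\end{proposition}

\begin{proof}
\emph{Step 1: two Gysin classes.} Let $O$ be the complement in $V\times V$ of the graphs $\Delta_{V,\sigma}$, $\sigma\ne1$. Glue $T\times T$ and $Y\times Y$ along $O$. The result is a reduced scheme $M$ of pure dimension $2d$, with a morphism $M\to Y\times Y$. The subsets $C\times C$ and $\Delta_{T,\sigma}$ (for $\sigma\neq1$) of $T\times T$ are closed in $M$, because they are closed in $T\times T$ and do not meet $O$.

The closed subschemes $T\times_ET\subset T\times T$ and $\Delta_Y\subset Y\times Y$ both meet $O$ in $\Delta_V$. So they glue to a closed subscheme $R\subset M$. The pullback of $T_E$ is a virtual normal bundle for the first, and $T_Y$ is the normal bundle of the second. Both restrict to the normal bundle of $\Delta_V$, so they glue to a virtual normal bundle for $R$. Let $\rho$ be its Gysin class. Over $T\times T$ it acts as $\Delta_E^!$.

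Let $R'\subset M$ be the preimage of $\Delta_Y$ under $M\to Y\times Y$, and let $\rho'=\Delta_Y^!$ be the corresponding Gysin class. Since $T\to E\times Y$ is a closed immersion,
$$R\cap R'=\Delta_T\cup_{\Delta_V}\Delta_Y=D.$$
By \ref{chow}(ii) we have
\begin{equation}\label{eq:commute}
\rho\cap(\rho'\cap[M])=\rho'\cap(\rho\cap[M])\quad\text{in }A_0(D).
\end{equation}

\emph{Step 2: evaluation of both sides.} Outside $C\times C$, the scheme $R$ is the disjoint union of $\Delta_Y$ and the $\Delta_{V,\sigma}$ with $\sigma\ne1$, and $R'$ is $\Delta_Y$. There both are regularly embedded, and the virtual normal bundles are the actual ones. By excision,
\begin{equation}\label{eq:decomp}
\rho\cap[M]=[D]+\sum_{\sigma\ne1}[\Delta_{T,\sigma}]+\varepsilon,\qquad \rho'\cap[M]=[D]+\varepsilon',
\end{equation}
for some $\varepsilon\in A_d(R\cap(C\times C))$ and $\varepsilon'\in A_d(R'\cap(C\times C))$. Put
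$$\varepsilon_Y=(h\times h)_*\varepsilon\in A_d(F\times F),\qquad \varepsilon_E=(g\times g)_*\varepsilon'\in A_d(B\times B).$$

We substitute \eqref{eq:decomp} in \eqref{eq:commute} and apply $\int$. On the left, $\rho\cap[D]=c_d(\HH)\cap[D]$. On the right, $\rho'\cap[D]$ is $c_d$ of the pullback of $T_Y$ to $D$. Its integral vanishes by Lemma \ref{lem:double}, because $\partial[D]=0$. All remaining terms are zero-cycles on $C$. Their degrees can be computed after pushing forward to $E\times E$ or $Y\times Y$, since Gysin maps commute with proper pushforward. We obtain
\begin{equation}\label{eq:chow}
\int c_d(\HH)\cap[D]+\deg\Delta_E^!\varepsilon_E=\sum_{\sigma\ne1}i_F(\sigma)+\deg\Delta_Y^!\varepsilon_Y.
\end{equation}

\emph{Step 3: comparison of traces.} The cycle $[T]$ and its transpose induce maps $a:H^*_c(Y)\to H_c^*(E)$ and $b:H_c^*(E)\to H^*_c(Y)$. Restrict \eqref{eq:decomp} to $T\times T$ and use \ref{corr}(i). The composite $ba$ is induced by
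$$(h\times h)_*\Delta_E^![T\times T]=\sum_{\sigma\in G}[\Delta_{Y,\sigma}]+\varepsilon_Y,$$
and the composite $ab$ is induced by
$$(g\times g)_*\Delta_Y^![T\times T]=|G|\,[\Delta_E]+\varepsilon_E.$$
The classes $\varepsilon_Y$ and $\varepsilon_E$ have proper support. By \ref{corr}(ii), the equality $\Tr(ba)=\Tr(ab)$ therefore reads
$$\sum_{\sigma\in G}\Tr(\sigma,Y)+\deg\Delta_Y^!\varepsilon_Y=|G|\,\chi(E)+\deg\Delta_E^!\varepsilon_E.$$
Since $H^*_c(U)=H_c^*(V)^G$, we have $\sum_\sigma\Tr(\sigma,V)=|G|\,\chi(U)$. Subtracting this gives
$$\deg\Delta_Y^!\varepsilon_Y-\deg\Delta_E^!\varepsilon_E=|G|\,\chi(B)-\sum_{\sigma\in G}\Tr(\sigma,F).$$
Together with \eqref{eq:chow}, this proves the proposition.
\end{proof}

\section{Snc schemes and Galois covers}\label{sec:covers}

\begin{block}[The arithmetic double]\label{arith double}
We work in the setting of \ref{setting rh}. Let $\TT$ be the reduced closure of $\VV$ in $\XX\times_\ZZ\YY$. It is flat over $k^\circ$, with proper projections $g:\TT\to\XX$ and $h:\TT\to\YY$, and $g_*[\TT]=|G|\,[\XX]$. Put
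$$C=g^{-1}(B)=h^{-1}(F),\qquad\DD=\TT\cup_\VV\YY.$$

The components of $\XX_s$ which meet $\UU$ correspond bijectively to the orbits of components of $\YY_s$ which meet $\VV$. Corresponding multiplicities agree, because $\VV\to\UU$ is \'etale. We can therefore use a single index set and write
$$\XX_s=\sum m_iE_i,\qquad\YY_s=\sum m_iY_i,$$
where $Y_i=\emptyset$ if $E_i$ is a component contained in $B$, and $E_i=\emptyset$ if $Y_i$ is an orbit contained in $F$. The divisors $g^*E_i$ and $Y_i$ glue to an effective Cartier divisor $D_i$ on $\DD$. Put $d_i=c_1(\OO(D_i))$. Since $\sum m_iD_i=\mathrm{div}(t)$, we have
\begin{equation}\label{eq:principal}
\sum_i m_id_i=0
\end{equation}
as an operator on $A_*(\DD)$.

For $I\neq\emptyset$, put $E_I=\bigcap_{i\in I}E_i$ and $D_I=\bigcap_{i\in I}D_i$. The schemes $E_I$ and $Y_I$ are smooth over $\kk$, and are empty or of pure dimension $n+1-|I|$. The pullback of $T_{E_I}$ and the bundle $T_{Y_I}$ glue to a vector bundle $\HH_I$ on $D_I$. Intersecting $[\DD]$ with the divisors $D_i$, $i\in I$, gives a class
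$$\alpha_I\in A_{n+1-|I|}(D_I).$$
\end{block}

\begin{lemma}\label{lem:vanishing}
In $A_*(\DD)$ we have $\displaystyle\sum_{I\ne\emptyset}(-1)^{|I|-1}m_I\;c(\HH_I)\cap\alpha_I=0$.
\end{lemma}

\begin{proof}
The morphism $\XX\to\Spec k^\circ$ is a flat local complete intersection with smooth generic fiber. So its cotangent complex is the sheaf $\Omega_{\XX/k^\circ}$. Locally this sheaf is the cokernel of an injection of vector bundles which is locally split on the generic fiber. The injection stays injective on the $k^\circ$-flat scheme $\TT$, so $Lg^*\Omega_{\XX/k^\circ}=g^*\Omega_{\XX/k^\circ}$. This sheaf and $\Omega_{\YY/k^\circ}$ glue to a coherent sheaf $\KK$ on $\DD$ which is perfect, of Tor-dimension at most $1$.

Let $Z\subset D_I$ be an integral closed subscheme, with inclusion $\iota:Z\to\DD$. Consider the triangle of cotangent complexes
$$L_{\XX/k^\circ}|_{E_I}\longrightarrow L_{E_I/k^\circ}\longrightarrow L_{E_I/\XX}=\bigoplus_{i\in I}\OO(-E_i)|_{E_I}[1].$$
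The middle term has two cohomology sheaves: $\Omega_{E_I/\kk}$ in degree $0$, and $(t)/(t^2)\otimes\OO_{E_I}\cong\OO_{E_I}$ in degree $-1$. Both are locally free, so their formation commutes with pullback. Pull the triangle back to $Z\cap\TT$, and pull the analogous triangle for $Y_I\subset\YY$ back to $Z\cap\YY$. The two long exact sequences agree on $Z\cap\VV$, because $\VV\to\UU$ is \'etale. They glue to an exact sequence
$$0\to L_1\iota^*\KK\to\OO_Z\xrightarrow{\ \lambda\ }\bigoplus_{i\in I}\OO(-D_i)|_Z\to\iota^*\KK\to\HH_I^\vee|_Z\to0.$$
As $Z$ is integral, $\lambda$ is either zero or injective. In both cases all terms and all images in the sequence are perfect, and \ref{chow}(i) gives
$$c(L\iota^*\KK)=c(\HH_I^\vee|_Z)\prod_{i\in I}(1-d_i).$$

Put $\tau=\sum_j(-1)^jc_j(\KK)$. We have shown that $\tau$ acts on $A_*(D_I)$ as $c(\HH_I)\prod_{i\in I}(1+d_i)$. The $d_i$ are nilpotent, so we can put $x_i=d_i/(1+d_i)$. Then
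$$c(\HH_I)\cap\alpha_I=\tau\prod_{i\in I}x_i\cap[\DD]\quad\text{in }A_*(\DD).$$
Finally,
$$\sum_{I\ne\emptyset}(-1)^{|I|-1}m_I\prod_{i\in I}x_i=\sum_im_ix_i\prod_{j\ne i}(1-x_j)=\Bigl(\sum_im_id_i\Bigr)\prod_j(1+d_j)^{-1},$$
and this vanishes by \eqref{eq:principal}.
\end{proof}

\begin{lemma}\label{lem:strata}
For $I\ne\emptyset$ and $d=n+1-|I|\geq 0$ we have
$$\int c_d(\HH_I)\cap\alpha_I=|G|\,\chi(E_I\cap B)-\chi(Y_I\cap F)+\sw(Y_I,Y_I\cap F).$$
\end{lemma}

\begin{proof}
Write $E_I=E\sqcup E'$ and $Y_I=Y\sqcup Y'$, where $E'$ and $Y'$ are the unions of the connected components contained in $B$ and in $F$ respectively. Then $E$ and $Y$ are as in \ref{setting gb}, over the reduced closed subscheme $W\cup(E_I\cap\UU)$ of $\ZZ_s$. The associated double $D=T\cup Y$ is the closure of $Y_I\cap\VV$ in $\DD$, and $\HH_I$ restricts to its bundle $\HH$.

The restriction of $\alpha_I$ to $\YY$ is $[Y_I]$. By excision,
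$$\alpha_I=[D]+[Y']+\beta\qquad\text{with }\beta\in A_d(C\cap D_I).$$
The projection formula gives $g_*(\alpha_I|_\TT)=|G|\,[E_I]$, while $g_*[T]=|G|\,[E]$. The group $A_d(E_I)$ is free on the components of $E_I$, so $g_*\beta=|G|\,[E']$ as a cycle.

The schemes $E'$ and $Y'$ are smooth and proper. By the Gauss--Bonnet formula,
$$\int c_d(\HH_I)\cap\beta=|G|\,\chi(E'),\qquad\int c_d(\HH_I)\cap[Y']=-\chi(Y').$$
By the Lefschetz formula, $\sw(Y',Y')=0$. It remains to add the contribution of $[D]$, which is given by Proposition \ref{prop:gb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rh}]
For a finite non-empty set $J$ of indices,
$$\sum_{\emptyset\ne I\subset J}(-1)^{|I|-1}m_I=\begin{cases}m_i&\text{if }J=\{i\},\\0&\text{if }|J|>1.\end{cases}$$
By additivity of $\chi$ it follows that
$$\chi(\XX,B)=\sum_{I\neq\emptyset}(-1)^{|I|-1}m_I\,\chi(E_I\cap B),$$
and similarly for $\chi(\YY,F)$. Now take the zero-dimensional part of Lemma \ref{lem:vanishing} and apply $\int$, which is well defined on $A_0(\DD)$ by Lemma \ref{lem:double}. By Lemma \ref{lem:strata} the result is
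$$0=|G|\,\chi(\XX,B)-\chi(\YY,F)+\sum_{I\ne\emptyset}(-1)^{|I|-1}m_I\,\sw(Y_I,Y_I\cap F).\qedhere$$
\end{proof}

\section{Arithmetic quotient singularities}\label{sec:quotient}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Shrink $\ZZ$ around $W$ so that $W$ is the whole branch locus and $f$ is proper over $\ZZ$. Then $\YY\to\ZZ$ is a $G$-torsor outside $W$. Viewed over $k^\circ$, the scheme $\YY$ is snc with special fiber $|G|\cdot Y$, and the components of $Y$ are disjoint. Dividing the formula of Theorem \ref{thm:rh} by $|G|$ gives
$$\chi(\Gamma_W)=\chi(F)-\sw(Y,F)=\sum_{\sigma\in G}\Tr(\sigma,F)-\sum_{\sigma\ne1}i_F(\sigma).$$
The first sum on the right equals $|G|\,\chi(W)$, because $H^*_c(W)=H_c^*(F)^G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
Here $F$ is the orbit of $P$, so
$$\sum_{\sigma\ne1}i_F(\sigma)=[G:G_P]\sum_{\sigma\in G_P\setminus\{1\}}i_P(\sigma).$$
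The formula now follows from Theorem \ref{thm:quotient}.

All the indices $i_P(\sigma)$ are at least $1$. An element $\sigma\in G_P$ of order $p$ acts unipotently on the tangent space at $P$, so it fixes a non-zero tangent vector. Hence $i_P(\sigma)\ge2$, and $\chi(\Gamma_Q)\le0$.

Put $B=f^{-1}(Q)$, and let $m_i'$ be the prime-to-$p$ part of $m_i$. By Nicaise's version of A'Campo's formula \cite[\S2]{N}, the sum $\sum m_i'\chi(E_i^\circ\cap B)$ is the Euler characteristic of the cohomology of $B$ with coefficients in the tame nearby cycles of $\XX$. By proper base change, this cohomology consists of the wild inertia invariants in the stalk at $Q$ of the nearby cycles of $\ZZ$. The scheme $\YY$ is smooth over $k'^\circ$, finite over $\ZZ$, and has the same geometric generic fiber as $\ZZ$. So this stalk is the permutation representation $\Ql^F$ in degree $0$, and the sum is at least $1$. Therefore
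$$\sum_i(m_i-m_i')\,\chi(E_i^\circ\cap B)<0,$$
which gives the required component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\sigma$ generate $G$ and let $\varpi$ be a uniformiser of $k'$. As $k'/k$ is wildly ramified, $\sigma(a)/a\equiv1\bmod\varpi$ for all $a\in k'^\times$.

\emph{Step 1: a weakly wild curve.} Let $v$ be a coordinate on $\PP^1_k$ and put $\lambda=\sigma(\varpi)-\varpi$. Let $\CC=\PP^1_{k'^\circ}$ be the model with coordinate $z=(v-\varpi)/\lambda$. Then
$$\sigma(z)=\frac{\lambda}{\sigma(\lambda)}\,(z-1).$$
So $G$ acts on $\CC$, and acts on its special fiber by $z\mapsto z-1$. The only fixed point is $z=\infty$, with ramification jump $1$. Let $Q_0\in\CC/G$ be its image, and let $\XX_0\to\CC/G$ be the minimal snc resolution.

By \cite{Lo} and \cite[\S7]{OW} (the graph is also drawn in \cite[\S6]{W2}), the exceptional curves $E_i$ are rational and are of three kinds. One has multiplicity $p$ and $\chi(E_i^\circ)=-1$. Two have multiplicity $1$ and $\chi(E_i^\circ)=1$. All others have $\chi(E_i^\circ)=0$.

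\emph{Step 2: the two actions.} Let $\YY=\CC\times_{k'^\circ}\PP^1_{k'^\circ}$, with coordinate $x$ on the second factor. The first action is given by $\sigma(x)=x$, and the second by $\sigma(x)=(\sigma(\varpi)/\varpi)\,x$. On $Y$, both are $(z,x)\mapsto(z-1,x)$. Let $P=(\infty,1)$.

For the first action, $\ZZ=(\CC/G)\times\PP^1_{k^\circ}$ is resolved by $\XX=\XX_0\times\PP^1_{k^\circ}$. Hence $\chi(\XX,f^{-1}(Q))=-p+1+1=2-p$.

\emph{Step 3: resolution of the second quotient.} We restrict to the open set $x\ne0,\infty$. The function $u=x/\varpi$ is invariant, and
$$k'^\circ[x^{\pm1}]^G=\bigoplus_{j\in\mathbb Z}(\varpi^jk'^\circ\cap k)\,u^j=k^\circ[y,w^{\pm1}]/(wy^p-t),$$
where $y=u^{-1}$ and $w=tu^p$. Call the spectrum of this ring $\mathscr A$. The quotient $\ZZ$ is normal, and it is finite and birational over $(\CC/G)\times\mathscr A$, so it is the normalisation of this product. On the special fiber, $w$ is a non-zero constant times $x^p$. Hence $Q$ is the only point of $\ZZ$ above $(Q_0,w_0)$, where $w_0=w(P)$.

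Let $\XX'$ be the normalisation of $\XX_0\times\mathscr A$. It is proper over $\ZZ$, and $\XX'\to\ZZ$ is an isomorphism outside the branch locus. Let $\Spec A$ be a small affine neighbourhood in $\XX_0$ of a point of $E_i^\circ$. Write $t=\epsilon a^m$, where $\epsilon$ is a unit, $a$ is an equation of $E_i$ and $m=m_i$. With $\omega=w/\epsilon$, the scheme $\XX_0\times\mathscr A$ is given over $A$ by $\omega y^p=a^m$. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $p\mid m$, the normalisation is $\Spec A[y_1^{\pm1}]$, where $y_1=y/a^{m/p}$ and $\omega=y_1^{-p}$.
\item If $p\nmid m$, choose integers with $rp+r'm=1$ and put $y_1=a^ry^{r'}$. The normalisation is $\Spec A[y_1,\omega^{\pm1}]/(\omega^{r'}y_1^p-a)$, where $y=\omega^{-r}y_1^m$.
\end{enumerate}
In both cases $\XX'$ is regular above $E_i^\circ$, and its special fiber there is a smooth divisor with multiplicity $\lcm(m_i,p)$. On this divisor, the locus $w=w_0$ is finite and radicial over $E_i^\circ$ and surjects onto it. So it has Euler characteristic $\chi(E_i^\circ)$.

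It remains to consider the nodes of the special fiber of $\XX_0$, all of which lie above $Q_0$. The scheme $\mathscr A$ is log smooth over $k^\circ$, with chart $\mathbb N\to\mathbb N\oplus\mathbb Z$, $1\mapsto(p,1)$. So the saturated log fiber product of $\XX_0$ and $\mathscr A$ is log regular, hence normal \cite[4.1, 8.2]{Ka}, and therefore equals $\XX'$. Subdividing the two-dimensional cones gives an snc resolution $\XX\to\XX'$ which changes nothing away from the nodes \cite[\S10]{Ka}. The open stratum of each new component is a $\mathbb G_m$-torsor over a stratum of $\XX'$ above a node, and $w$ is pulled back from that stratum. The locus $w=w_0$ in it thus has Euler characteristic $0$. Summing over the exceptional curves of $\XX_0$, we find
$$\chi(\XX,f^{-1}(Q))=\sum_i\lcm(m_i,p)\,\chi(E_i^\circ)=-p+p+p=p.\qedhere$$
\end{proof}

\begin{remark}\label{rmk:nonfaithful}
The second factor alone shows what happens for actions which are not faithful on the special fiber. Both actions on $\Spec k'^\circ[x^{\pm1}]$ are trivial modulo $\varpi$, and both quotients are snc schemes with smooth reduced special fiber. The multiplicity is $1$ for the first quotient and $p$ for the second. The weighted Euler characteristic of a closed point is accordingly $1$ or $p$.
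\end{remark}

\begin{thebibliography}{EHN}
\bibitem[AC]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).
\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes I}, Ann. of Math. 86 (1967).
\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.
\bibitem[CP]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).
\bibitem[De]{De} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), chapter \emph{Cycle}, Lecture Notes in Math. 569, Springer, 1977.
\bibitem[EHN]{EHN} D. Eriksson, L. H. Halle and J. Nicaise, \emph{Base change conductors through intersection theory and quotient singularities}, arXiv:2410.15370.
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
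\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).
\bibitem[IS]{IS} H. Ito and S. Schr\"oer, \emph{Wild quotient surface singularities whose dual graphs are not star-shaped}, Asian J. Math. 19 (2015).
\bibitem[Ka]{Ka} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[KS1]{KS1} K. Kato and T. Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES 100 (2004).
\bibitem[KS2]{KS2} K. Kato and T. Saito, \emph{Ramification theory for varieties over a perfect field}, Ann. of Math. 168 (2008).
\bibitem[La]{La} G. Laumon, \emph{Homologie \'etale}, Ast\'erisque 36--37 (1976).
\bibitem[Li]{Li} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem[Lo]{Lo} D. Lorenzini, \emph{Wild models of curves}, Algebra Number Theory 8 (2014).
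\bibitem[N]{N} J. Nicaise, \emph{Geometric criteria for tame ramification}, Math. Z. 273 (2013).
\bibitem[OW]{OW} A. Obus and S. Wewers, \emph{Explicit resolution of weak wild quotient singularities on arithmetic surfaces}, J. Algebraic Geom. 29 (2020).
\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la rationalit\'e des repr\'esentations d'Artin}, Ann. of Math. 72 (1960).
\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem[W1]{W1} A. Waeterschoot, \emph{Harmonic covers of skeleta}, arXiv:2503.13875.
\bibitem[W2]{W2} A. Waeterschoot, \emph{The different for base change of arithmetic curves}, arXiv:2504.16543.
\end{thebibliography}

\end{document}
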